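\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title[Almost disjoint subgroups]{Almost disjoint subgroups of the
Baer-Specker group from almost disjoint supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Kolman and Shelah that,
in ZFC, there are $2^{\aleph_1}$ non-free pure subgroups of $\Z^\omega$ of
size $\aleph_1$ such that only free groups embed in two of them.
\end{abstract}
\thispagestyle{empty}

\maketitle

The purpose of this note is to simplify the proof of a theorem of Kolman and
Shelah \cite{KS}.

\begin{theorem}\label{main}
The Baer-Specker group $\Z^\omega$ has pure subgroups $G_\alpha$, for
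$\alpha<2^{\aleph_1}$, with these properties:
\begin{itemize}
\item[(1.1)] every $G_\alpha$ is non-free and of cardinality $\aleph_1$;
\item[(1.2)] for $\alpha\ne\beta$, any group which embeds in both $G_\alpha$
and $G_\beta$ is free.
\end{itemize}
Consequently, for $\alpha\ne\beta$, the groups $G_\alpha$ and $G_\beta$ are
not isomorphic and their intersection is free.
\end{theorem}

Here $\Z^\omega$ is the additive group of all integer sequences. Two groups
related as in (1.2) are called \emph{almost disjoint}. Eklof, Mekler and
Shelah \cite{EMS} constructed large families of almost disjoint almost free
groups under various set-theoretic hypotheses. Theorem \ref{main} needs only
ZFC, and the proof in \cite{KS} is the only earlier one we know.

We keep three ideas from that proof: almost disjoint sets of primes are placed
on the nodes of a tree of height $\omega_1$, sequences are built from partial
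products of these primes, and a common subgroup is studied through a
filtration. We make two changes.

First, each set of primes also serves as the \emph{support} of its sequence.
Every coefficient of a rational combination of the sequences can then be read
from a single entry, so we can take all the integral combinations and still
control their denominators. Purity holds by definition. This removes the
Engelking-Kar\l owicz theorem, the independent family of functions derived
from it, and the auxiliary generators and purity computation of \cite{KS}.

Second, we compare two embeddings of a group of finite rank by writing the
coordinates of one as linear forms in the coordinates of the other
(Lemma \ref{compare}). This proves freeness directly. It replaces the argument
by contradiction in \cite{KS}, which uses Skolem hulls, a stationary set of
minimal non-free subquotients, and estimates of characteristics.

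All groups are abelian. We write $\Z_\omega$ for the group of finitely
supported integer sequences, and ${}^{\kappa>}2$ for the tree of $0$-$1$
sequences of length less than $\kappa$. A \emph{filtration} of a set (or group)
is an increasing chain of countable subsets (or subgroups), indexed by
$\omega_1$ and continuous at limits, whose union is the whole set. Repetitions
are allowed. For a set $A$ of primes, $R_A$ is the additive group of rationals
whose denominator in lowest terms is squarefree and has all its prime factors
in $A$.

Beyond the fact that subgroups of free groups are free, we quote only
Pontryagin's criterion, which is also used in \cite{KS}.

\begin{theorem}[{\cite[Theorem 19.1]{F}}]\label{pont}
A countable torsion-free group is free if all its subgroups of finite rank are
free.
\end{theorem}

It yields Specker's theorem that countable subgroups of $\Z^\omega$ are free,
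because a subgroup of finite rank projects injectively to finitely many
coordinates.

The combinatorial input is one familiar construction, performed twice.

\begin{lemma}\label{trees}
There is a family $\A$ of infinite sets of primes, with pairwise finite
intersections, which has $2^{\aleph_1}$ subfamilies of cardinality $\aleph_1$
with pairwise countable intersections.
\end{lemma}

\begin{proof}
Label the nodes of ${}^{\omega>}2$ by distinct primes, and let $\A$ consist of
the sets of labels along its $2^{\aleph_0}$ branches. The tree
${}^{\omega_1>}2$ has $2^{\aleph_0}$ nodes. Label them by distinct members of
$\A$, and take the sets of labels along its $2^{\aleph_1}$ branches.
\end{proof}

Fix such a family $\A$, and put $D_X=\bigoplus_{A\in X}R_A$ for
$X\subseteq\A$. The next lemma can be viewed as an instance of the standard
theory of outer types \cite{W}, but linear algebra suffices to prove it.

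\begin{lemma}\label{compare}
If $X,Y\subseteq\A$ are disjoint, then every countable group $K$ which embeds
in both $D_X$ and $D_Y$ is free.
\end{lemma}

\begin{proof}
By Theorem \ref{pont} we may assume that $K$ has finite rank. Each embedding
then has only finitely many non-zero coordinate maps, say
\[
u_i:K\to R_{A_i}\quad(1\le i\le m),\qquad
v_j:K\to R_{B_j}\quad(1\le j\le n),
\]
where $A_i\in X$ and $B_j\in Y$. Fix $i$. The $v_j$ identify $K$ with a
subgroup of $\Q^n$, and $u_i$ extends to a linear form on $\Q^n$. Thus
$u_i=\sum_j q_jv_j$ with $q_j\in\Q$.

A prime dividing the denominator of a value of $u_i$ therefore divides the
denominator of some $q_j$ or lies in some $A_i\cap B_j$. There are only
finitely many such primes; let $N_i$ be their product. Denominators in
$R_{A_i}$ are squarefree, so $N_iu_i$ is integer-valued. Hence
$(N_1u_1,\dots,N_mu_m)$ embeds $K$ in $\Z^m$.
\end{proof}

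\begin{proof}[Proof of Theorem \ref{main}]
For $A\in\A$ define $x_A\in\Z^\omega$ by
\[
x_A(n)=
\begin{cases}
\prod\{p\in A:p\le n\}&\text{if }n\in A,\\
0&\text{otherwise.}
\end{cases}
\]
For $X\subseteq\A$ let $G_X$ be the group of all $g\in\Z^\omega$ which agree,
at all but finitely many places, with a finite rational linear combination of
the $x_A$, $A\in X$.

If a non-zero multiple of an integer sequence satisfies this condition, so does
the sequence itself. Thus $G_X$ is pure in $\Z^\omega$. It contains
$\Z_\omega$ and the $x_A$ for $A\in X$, and each linear combination accounts
for at most countably many of its elements, so $|G_X|=|X|+\aleph_0$.

\medskip
\noindent{\bf Claim 1:} If $W\subseteq X$, then $G_X/G_W$ embeds in
$D_{X\setminus W}$.

\smallskip
\noindent{\bf Proof of Claim 1:} Let $g\in G_X$ agree at all but finitely many
places with $\sum_{A\in X}c_Ax_A$, where almost all the rationals $c_A$ are
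zero. The supports of the $x_A$ have pairwise finite intersections, so for each
$A\in X$,
\[
c_A=g(n)/x_A(n)\qquad\text{for all sufficiently large }n\in A.
\]
Hence $c_A$ is determined by $g$, is additive in $g$, and belongs to $R_A$. The
homomorphism $g\mapsto\langle c_A:A\in X\setminus W\rangle$ has kernel $G_W$.

\medskip
\noindent{\bf Claim 2:} If $X$ is uncountable, then $G_X$ is not free.

\smallskip
\noindent{\bf Proof of Claim 2:} We adapt the classical proof that $\Z^\omega$
is not free (see \cite[Theorem 19.2]{F}). Suppose that $G_X$ has a basis, which
must be uncountable. The elements of $\Z_\omega$ involve only countably many
basis elements, so some non-zero homomorphism $f:G_X\to\Z$ vanishes on
$\Z_\omega$.

Let $A\in X$. Each $p\in A$ divides all but finitely many entries of $x_A$, so
$x_A\in\Z_\omega+pG_X$ by purity. Thus infinitely many primes divide $f(x_A)$,
and $f(x_A)=0$. Every element of $G_X$ has a non-zero integer multiple in the
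group generated by $\Z_\omega$ and these $x_A$. So $f=0$, a contradiction.

\medskip
\noindent{\bf Claim 3:} If $|X|=|Y|=\aleph_1$ and $X\cap Y$ is countable, then
$G_X$ and $G_Y$ are almost disjoint.

\smallskip
\noindent{\bf Proof of Claim 3:} Let $\varphi:H\to G_X$ and $\psi:H\to G_Y$ be
embeddings. Choose filtrations $\langle X_\alpha\rangle$ of $X$ and
$\langle Y_\alpha\rangle$ of $Y$ with $X_0=Y_0=X\cap Y$. The groups
\[
H_\alpha=\varphi^{-1}(G_{X_\alpha}),\qquad
H'_\alpha=\psi^{-1}(G_{Y_\alpha})\qquad(\alpha<\omega_1)
\]
are countable, and they form two filtrations of $H$ because each element of
$G_X$ or $G_Y$ involves only finitely many $x_A$. As with any two filtrations,
the set $C=\{\delta<\omega_1:H_\delta=H'_\delta\}$ is closed and unbounded.
(It is closed by continuity. Given $\alpha_0$, choose
$\alpha_0<\alpha_1<\cdots$ with
$H_{\alpha_n}\cup H'_{\alpha_n}\subseteq
H_{\alpha_{n+1}}\cap H'_{\alpha_{n+1}}$; then $\sup_n\alpha_n\in C$.)

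Let $\delta\in C$, and let $\delta'$ be the next element of $C$. The group
$H/H_\delta$ embeds in both $G_X/G_{X_\delta}$ and $G_Y/G_{Y_\delta}$, and so,
by Claim 1, in both $D_{X\setminus X_\delta}$ and $D_{Y\setminus Y_\delta}$.
These two index sets are disjoint. By Lemma \ref{compare} the countable group
$H_{\delta'}/H_\delta$ is free, so $H_{\delta'}=H_\delta\oplus F_\delta$ with
$F_\delta$ free. Since $C$ is closed and unbounded,
\[
H=H_{\min C}\oplus\bigoplus_{\delta\in C}F_\delta .
\]
The first summand is countable and embeds in $\Z^\omega$, so it too is free.
Hence $H$ is free.

\medskip
Now let $X$ range over the $2^{\aleph_1}$ subfamilies given by
Lemma \ref{trees}. The pure subgroups $G_X$ satisfy (1.1) by Claim 2 and (1.2)
by Claim 3.
\end{proof}

For the groups constructed here, almost disjointness can be tested on the
intersection alone.

\begin{corollary}
For $X,Y\subseteq\A$ of cardinality $\aleph_1$, the following are equivalent:
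\begin{enumerate}
\item $G_X$ and $G_Y$ are almost disjoint;
\item $G_X\cap G_Y$ is free;
\item $X\cap Y$ is countable.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (1) implies (2). Since $G_{X\cap Y}\subseteq G_X\cap G_Y$, Claim 2
shows that (2) implies (3). By Claim 3, (3) implies (1).
\end{proof}

\noindent{\bf Remark}: Properties (1.1) and (1.2) are invariant under
isomorphism, so any group containing a copy of $\Z^\omega$ has a family of
subgroups satisfying them. As observed in \cite{KS}, Nunke's characterisation
of slenderness shows that this covers all non-slender cotorsion-free groups.

\end{document}
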